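\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Prob}{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fB}{\mathfrak B}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{Lacunary Beurling integers and sparse sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that adjoining a non-integer to a set of primes of positive density, or even of slowly vanishing density, produces Beurling integers with arbitrarily small gaps.
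\end{abstract}

\maketitle

\section{Introduction}

Take a sequence $G$ of real generators $1<g_1\le g_2\le\dots$ tending to infinity, and arrange their products, with multiplicity, as $1=b_0<b_1\le\dots$. This system of Beurling integers is \emph{lacunary} if $\inf(b_{i+1}-b_i)>0$. We write $S(x)$ for the counting function of a set $S$.

Lagarias \cite{La} determined the systems of ordinary integers whose gaps are bounded above and below, and asked whether non-integral ones exist. Ruzsa \cite{Ru} conjectures that they do not. His main result is that $G=P\cup\{\alpha\}$ never gives a lacunary system if $\alpha>1$ is not an integer and $P$ is a set of primes with $\sum_{p\notin P}1/p<\infty$. He also shows that a suitable $\alpha$ does exist if $\sum_{p\in P}p^{-1/2}<\infty$, and leaves open the sets between these extremes. We know of no later result on them.

Our first theorem covers every $P$ of positive lower density in the primes, and even some with $\sum_{p\in P}1/p<\infty$. ``For almost all $x$'' will mean outside a set of logarithmic density $0$.

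\begin{Th}\label{main}
For every non-integer $\alpha>1$ there is a $c>0$ with the following property. If $P$ is a set of primes and
\begin{equation}\label{h1}
P(x)\ge x/(\log x)^{1+c}
\end{equation}
for almost all $x$, then $G=P\cup\{\alpha\}$ gives $\liminf(b_{i+1}-b_i)=0$.
\end{Th}

This contains Ruzsa's theorem. Indeed, his condition gives $\sum_{p\le x,\,p\notin P}(\log p)/p=o(\log x)$, whence $P(x)\ge\pi(x)/2$ for almost all $x$.

The shape of \eqref{h1} comes from the classical zero-free region, and a wider region allows much thinner sets.

\begin{Th}\label{thin}
Suppose that for some $\Theta<1$ no Dirichlet $L$-function vanishes in $\Re s>\Theta$. Then Theorem \ref{main} holds with \eqref{h1} replaced by
\[ P(x)\ge x\exp\bigl(-(\log x)^c\bigr). \]
\end{Th}

This hypothesis, with $\Theta=7/8$, is a theorem of the recent preprint \cite{O1}. We keep it explicit, and Theorem \ref{main} does not depend on it.

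For irrational $\alpha$ no powers of $\alpha$ are needed.

\begin{Th}\label{dense}
For irrational $\alpha$ the constant $c$ in Theorems \ref{main} and \ref{thin} is absolute. Under the assumptions of either theorem, the numbers $\alpha m-n$, with $m,n$ composed of primes from $P$, are dense in $\R$.
\end{Th}

We do not settle Ruzsa's conjecture itself. It fails for systems only slightly thinner than the integers, if the upper bound on the gaps is dropped. Ruzsa \cite[Theorem 6]{Ru} found irrational generators with $G(x)\gg x/\log x$ and gaps at least $1$. A variant of his quadratic example, with smaller gaps, reaches the best possible constant.

\begin{Th}\label{example}
For $0<\eta<1$ there is a set $G$ of irrational numbers with $G(x)>(1-\eta)x/\log x$ for large $x$ and $b_{i+1}-b_i\ge\eta/6$ for all $i$.
\end{Th}

Here $1-\eta$ cannot be replaced by $1+\eta$, since a lacunary system has $\prod_g(1-g^{-s})^{-1}\ll1/(s-1)$ as $s\to1+$.

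\begin{Prob}
Does the conclusion of Theorem \ref{main} hold whenever $P(x)>x^{1/2+\varepsilon}$ for large $x$?
\end{Prob}

Theorems \ref{main}--\ref{dense} lead to a binary equation like that in the two-point Chowla problem, and we borrow several ideas from the work on it. Removing a divisibility condition after a dilation is due to Tao \cite{Ta}, and doing so by a high trace to Helfgott and Radziwi\l\l\ \cite{HR} (see also \cite{Pi}). Padding a graph with many auxiliary prime factors comes from the dilation graphs of OpenAI; see \cite{O2,Wa,Li}. Our major arcs follow Matom\"aki and Radziwi\l\l\ \cite{MR}. Irrational dilations of bounded multiplicative functions were treated by Ter\"av\"ainen and Walker \cite{TW}. As far as we know, these works save at most powers of $\log x$. We need to save $\exp((\log x)^c)$, also for irrational dilations, and we prove the required estimate in full.

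\section{Proof of Theorems \ref{main}, \ref{thin} and \ref{dense}}

Let $R$ be the semigroup generated by $P$, and fix $0<\delta<1$. We shall find $m,n\in R$ and $\nu\ge1$ with
\begin{equation}\label{goal}
0<\alpha^\nu m-n<\delta,
\end{equation}
where $\nu=1$ for irrational $\alpha$. This proves Theorems \ref{main} and \ref{thin}. It also proves Theorem \ref{dense}. Indeed, $\alpha R-R$ is closed under multiplication by $R$, and ratios of consecutive elements of $R$ tend to $1$, so $\alpha R-R$ is dense in $(0,\infty)$. For the negative half-line apply this to a number $p^k/\alpha>1$ with $p\in P$.

Throughout, $N\to\infty$ and $L=\log N$. We write $e(x)=e^{2\pi ix}$, $\tau$ for the divisor function, $c_s$ for the Ramanujan sum and $\E$ for a mean value.

\subsection*{The main estimate}
Let
\begin{gather*}
L\le\Lambda,\qquad \Lambda^{10}\le A\le\exp(L^{1/100}),\qquad \log Q\sim L^{1/10},\\
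M=N^{1+o(1)},\qquad j=\lceil4000\log A/\log L\rceil .
\end{gather*}
Let $u>v$ be coprime positive integers with $\theta=u/v\le\Lambda$, and let $H$ be a nonempty set of consecutive integers in $(0,v)$. Assume that either
\[ \text{(i) $u\le\Lambda$ and $H=\{h\}$,}\qquad\text{or}\qquad\text{(ii) $v=N^{3/5}$.} \]
Let $\cA\subset(A,2A]$ and $\cQ\subset(Q,2Q]$ be sets of primes, no element of $\cQ$ dividing $uv$. Let $P_0$ consist of $r\ge L^{2/5}$ primes in an interval $(y_0,2y_0]$ with $2y_0\le L^{1/2}$. Let $\cD\subset(D,2D]$ be a nonempty set of products of $j$ distinct primes from $P_0$. Put $Z=ADM$,
\[ \fB=\{\theta l/s:\ l,s\in\Z,\ 1\le s\le A,\ |l|\le\exp(L^{0.98})\}, \]
\[ T(f,g)=\sum_{a\in\cA,\ d\in\cD,\ b\in\cQ}\ \ \sum_{uadm-vbn\in H}f(m)g(n). \]

\begin{Prop}
There is a set $\cT\subset[-A^9Z,A^9Z]$, covered by $\exp(L^{0.95})$ unit intervals, with the following property. Suppose that $f$ is supported in $(M,\Lambda M]$, that $|f(m)|\le\Lambda\min(\tau(m),A^2)$, and that
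\begin{equation}\label{unif}
\Bigl|\sum_{m\le x}f(m)e(\beta m)m^{it}\Bigr|\le M\exp(-L^{0.98})
\end{equation}
for all $x$, all $\beta\in\fB$ and all $t\in\cT$. Then for every $g$
\[ T(f,g)\ll\Lambda^{C_0}A^{-1/8}Z\max|g|, \]
where $C_0>0$ is absolute.
\end{Prop}

We prove this in Section 3. Now put
\[ C_1=8(C_0+10),\qquad \sigma=10^{-5}/C_1,\qquad \varepsilon=\sigma/50, \]
and let $c\le\varepsilon/2$ be sufficiently small.

\subsection*{Choice of the primes}
Put $\rho(x)=(\log x)^{-1-c}$ for Theorem \ref{main} and $\rho(x)=\exp(-(\log x)^c)$ for Theorem \ref{thin}. Call $x$ \emph{good} if $P(x)\ge x\rho(x)$. For good $x$, some interval $(x',2x']$ with $x\rho(x)/4\le x'\le x/2$ contains at least $x'\rho(x)/2$ elements of $P$. These form a \emph{block at} $x$. Below every large $x$ there is a good number $x^{1-o(1)}$, and a block at such a number is a \emph{block near} $x$.

Let $\cY_0\subset(Y,2Y]$ be a block near $\exp(L^{9/10})$ for Theorem \ref{main}, and near $L^{20/(1-\Theta)}$ for Theorem \ref{thin}. In both cases $|\cY_0|\gg L^{-c}Y/\log Y$ and $Y\ge L^{19}$. For characters to moduli at most $\exp(L^{1/2})$ and for $|t|\le N^3$ we have
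\begin{equation}\label{pnt}
\sum_{Y<p\le2Y}\chi(p)p^{it}\log p\ll Y\Bigl(\frac{\iota(\chi)}{1+|t|}+L^{-10}\Bigr).
\end{equation}
Here $\iota(\chi)=1$ for at most two characters to each modulus, both real, and $\iota(\chi)=0$ otherwise. In the first case this is the usual consequence of the Vinogradov--Korobov region \cite[Chapter 9]{Mo}, the two characters being the principal and the exceptional one. In the second case the explicit formula has error $O(Y^\Theta L^2)$. Zeros of $L$-functions are used nowhere else.

We identify a character with the primitive one inducing it.

\begin{Lem}
Fix $C\ge1$ and a positive integer $W_0$, and let $c$ be small in terms of $C$. There are a set $\cY\subset\cY_0$ with $|\cY|\ge Y/L$, a multiple $W\le\exp(L^{2\sigma/3})$ of $W_0$ coprime to the elements of $\cY$, and a group $X$ of at most $L$ characters modulo $W$, each constant on $\cY$, such that
\begin{equation}\label{gap}
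|\E_{p\in\cY}\chi(p)p^{it}|\le1-L^{-20\varepsilon}
\end{equation}
for all $|t|\le N^2$ and all primitive $\chi$ of conductor at most $(W\exp L^{\sigma/2})^C$, unless both $\chi\in X$ and $|t|\le L^{-\varepsilon}$.
\end{Lem}

\begin{proof}
Start with $\cY_0$, $W_0$ and the trivial group. Each step below at least doubles $X$, keeps $9/10$ of $\cY$, and multiplies $\log W+L^{\sigma/2}$ by at most $C+1$. Summing \eqref{pnt} over $X$ gives $|\cY|\ll(|X|^{-1}+L^{-10})Y/\log Y$. Hence, inductively, after $n$ steps $1.8^n\ll L^c$ and $n\le2c\log L$. For small $c$ this keeps $W$ and $|X|$ within the stated bounds, and $|\cY|\ge L^{-\varepsilon}Y/\log Y$.

Suppose that \eqref{gap} fails for $\chi,t$. Then for $9/10$ of the $p\in\cY$, the number $\chi(p)p^{it}$ is within $5L^{-10\varepsilon}$ of a fixed $\zeta$ with $|\zeta|=1$. Sum the Fej\'er kernel of order $K=\lfloor L^{8\varepsilon}\rfloor$ at the points $\bar\zeta\chi(p)p^{it}$, over all primes in $(Y,2Y]$ with $\chi(p)\ne0$. By \eqref{pnt},
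\[ KL^{-\varepsilon}\ll1+\sum_{|l|<K}\frac{\iota(\chi^l)}{1+|lt|}\ll1+\min\Bigl(\frac K{\operatorname{ord}\chi},\frac{\log K}{|t|}\Bigr). \]
Thus $\operatorname{ord}\chi\ll L^\varepsilon$ and $|t|\le L^{-6\varepsilon}$. On our $9/10$ of $\cY$ the values of $\chi$ differ by $O(L^{-6\varepsilon})$, so they are equal. If $\chi\notin X$, pass to this subset, adjoin $\chi$ to $X$, and multiply $W$ by the conductor of $\chi$. The process stops only when the lemma holds.
\end{proof}

If $\alpha=\alpha_1/\alpha_2$ in lowest terms, take $W_0=2\alpha_1\alpha_2$, let $\nu$ be least with $\delta\alpha_2^\nu>LW$, and put
\[ u=\alpha_1^\nu,\qquad v=\alpha_2^\nu,\qquad \Lambda=(uW\exp L^{\sigma/2})^2. \]
As $u\le(LW)^{O_\alpha(1)}$, we can fix $C=C(\alpha)$ so that the Lemma covers all conductors up to $\Lambda^{5000C_1}$.

If $\alpha$ is irrational, let $u/v$ be a convergent of $\alpha$ with $v$ large, and put
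\begin{gather*}
N=v^{5/3},\qquad W_0=C=1,\qquad \Lambda=(W\exp L^{\sigma/2})^2,\\
H=\Z\cap[\delta v/3,2\delta v/3].
\end{gather*}
In both cases $\Lambda\le\exp(L^\sigma)$.

Take for $\cA$, $\cQ$ and $P_0$ blocks near $\Lambda^{C_1}$, $\exp(L^{1/10})$ and $L^{1/2}$, deleting the divisors of $uv$ from $\cQ$ and those of $W$ from $P_0$. There are at least $(r/j)^j$ products of $j$ distinct primes from $P_0$. Hence those in a suitable interval $(D,2D]$ form a set $\cD$ with
\[ |\cD|/D\ge\bigl(r/(2y_0j)\bigr)^j\ge L^{-2\sigma j}\ge\Lambda^{-1/10}. \]

Next choose $x=N^{1/2+o(1)}$ such that $x$ and $x\theta AD/Q$ are both good. In blocks at these two points take subsets $P_1\subset(x_1,2x_1]$ and $P_2$, of relative size at least $1/L$, on which each $\chi\in X$ is constant. With $J=\lfloor L^{21\varepsilon}\rfloor$ define two random elements of $R$,
\[ \bm=\by p_1p_2,\qquad \bn=\by'p_3p_4. \]
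Here each of $\by,\by'$ is a product of $J$ elements of $\cY$, while $p_1,p_2,p_3\in P_1$ and $p_4\in P_2$. All choices are uniform and independent.

Put $L_0=4J$, $M=e^{-2J}Y^Jx_1^2$ and $I=(M,e^{L_0}M]$. For $a\in\cA$, $d\in\cD$, $b\in\cQ$ we have $\log(bp_4/(\theta adp_2))=O(L^c)$. So $\bm$ and $b\bn/(\theta ad)$ always lie well inside $I$, and for $|t|\le L^{-\varepsilon}$
\begin{equation}\label{pos}
\Re\,\E\Bigl(\frac{b\bn}{\theta ad\bm}\Bigr)^{it}
=|\E(\by p_1)^{it}|^2\,\E\cos\Bigl(t\log\frac{bp_4}{\theta adp_2}\Bigr)\ge0 .
\end{equation}

For rational $\alpha$ we must still choose $h$. Restrict $\cA$ and $\cD$ to their most popular classes $a_0,d_0$ modulo $W$, and $\cQ$ to its most popular class $b_0$ modulo $Wu$. Let $m_0,n_1$ be any values of $\bm,\bn$. There are $j+1$ numbers $h\in(0,(j+1)W]$ congruent to $ua_0d_0m_0-vb_0n_1$ modulo $W$. A prime of $P_0$ divides at most one of them, so every $d\in\cD$ is coprime to one of them. Choose the $h$ that serves the most $d$, discard the other $d$, and discard the divisors of $h$ from $\cY$. Note that $h<\delta v$. As $(vb_0,u)=1$, there is an $n_0\equiv n_1\pmod W$ with
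\begin{equation}\label{class}
vb_0n_0+h\equiv ua_0d_0m_0\pmod{Wu}.
\end{equation}

In both cases we now have $|\cA||\cD||\cQ|\ge ADQ\Lambda^{-3}$. Since $|\cY|\ge L^{10}$, the bound \eqref{gap} has changed by $O(L^{-8})$ at most. We put $\eta=\exp(-L^\varepsilon/2)$, so that
\begin{equation}\label{eta}
\bigl(1-L^{-20\varepsilon}+O(L^{-8})\bigr)^J\le\eta .
\end{equation}

\subsection*{Three standard estimates}
The tools named here can be found in \cite{IK}.

(a) Let $t\in(2\pi/L_0)\Z$ with $|t|\le N^{1.1}$, and let $\gamma\in\Z$ or $\|\gamma\|\ge N^{-0.7}$. Then
\[ \frac1{L_0}\sum_{m\in I}e(\gamma m)m^{it-1}=1_{\gamma\in\Z,\ t=0}+O(N^{-1/10}). \]
For $|t|>N^{1/5}$ use the second derivative test. Otherwise use the Kusmin--Landau inequality, or compare with the integral if $\gamma\in\Z$.

(b) If $\beta$ is a reduced fraction with denominator in $[N^{1/2},N^{0.7}]$, then $\E\,e(\beta\bm)\bm^{it}$ and $\E\,e(\beta\bn)\bn^{it}$ are $O(N^{-1/10})$ for all real $t$. This is Vinogradov's bilinear estimate, both variables having size $N^{1/2+o(1)}$.

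(c) Take $N^{o(1)}$ pairs $(\chi,t)$ with $\chi$ primitive of conductor $N^{o(1)}$ and $|t|\le N^2$, the values of $t$ for a given $\chi$ being at least $1/L$ apart. Then
\[ \sum_{\chi,t}|\E\,\chi(p_1p_2)(p_1p_2)^{it}|\le\exp(O(L^c)), \]
and likewise for $p_3p_4$. By Cauchy's inequality it suffices to bound the sum of squares for a single prime variable. That follows from the Hal\'asz--Montgomery inequality and the bound
\[ \sum_{x<n\le2x}\chi\bar\chi'(n)n^{it}\ll\frac{x1_{\chi=\chi'}}{1+|t|}+x^{1-c_1}\qquad(x=N^{1/2+o(1)}), \]
with $c_1>0$ absolute, which van der Corput's method gives after splitting into residue classes.

\subsection*{The decomposition}
For rational $\alpha$ let $\varpi=\varphi(\by)/\by$, let $\fB_\by$ be the set of $\gamma\in\R/\Z$ for which $\by\gamma$ is a fraction with denominator at most $A^2$, and put $g(n)=\Pr(\bn=n)1_{n\equiv n_0\,(Wu)}$. For irrational $\alpha$ let $\varpi=1$, $\fB_\by=\{0\}$ and $g(n)=\Pr(\bn=n)$.

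Let $\Omega$ be the set of points of $(2\pi/L_0)\Z$ within $T_1=\exp(L^{0.99})$ of $\cT\cup-\cT\cup\{0\}$, so that $|\Omega|=N^{o(1)}$. For $m\in I$ put
\[ f_0(m)=m\,\E\,\varpi1_{\bm=m},\qquad
f^\sharp(m)=\frac1{L_0}\sum_{t\in\Omega}\E\,\varpi\sum_{\gamma\in\fB_\by}e(\gamma(m-\bm))\Bigl(\frac m\bm\Bigr)^{it}, \]
and let both vanish elsewhere. Counting representations gives $f_0\le\Lambda^{1/2}$ and $g\le\Lambda Q/Z$. We check that $f=f_0-f^\sharp$ satisfies the conditions of the Proposition.

For irrational $\alpha$ the required size bound follows from (c). For rational $\alpha$ we use an identity valid for $n$ without prime factors up to $A^2$, which is verified on prime powers:
\[ \sum_{s\le A^2}c_s(m-n)=\sum_\chi\chi(n)\bar\chi(m)\Phi_k(m),\qquad
\Phi_k(m)=\frac k{\varphi(k)}\sum_{\substack{l\le A^2/k\\(l,k)=1}}\frac{\mu(l)c_l(m)}{\varphi(l)}. \]
Here $\chi$ runs over the primitive characters of conductor $k\le A^2$. Expanding $c_l$ gives $\Phi_k(m)=\sum_{l\mid m}\lambda_{k,l}$, where $l\le A^2$ is squarefree and $|\lambda_{k,l}|\le L$. With $F(\chi,t)=\E\,\chi(p_1p_2)(p_1p_2)^{-it}$ we get
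\begin{equation}\label{sharp}
f^\sharp(m)=\frac1{L_0}\sum_{t\in\Omega}\sum_\chi F(\chi,t)\,
\E\,\varphi(\by)1_{\by\mid m}\Bigl(\frac m\by\Bigr)^{it}\bar\chi\Bigl(\frac m\by\Bigr)\Phi_k\Bigl(\frac m\by\Bigr).
\end{equation}
Since $\E\,\by1_{\by\mid m}\le L^{3J}\le\Lambda^{1/10}$, the size bound again follows from (c).

For $\beta\in\fB$ and $t\in\Omega$ we have
\begin{equation}\label{coef}
\sum_m f(m)e(-\beta m)m^{-1-it}\ll N^{-1/11}.
\end{equation}
Indeed, if $\alpha$ is rational or $\beta=0$, then $\beta\in\fB_\by$ for every $\by$, and the contributions of $f_0$ and $f^\sharp$ cancel by (a). Otherwise both are small, by (b) and (a) respectively.

Given $t\in\cT$, take $t_1\in\Omega$ nearest to $-t$ and write
\[ m^{it}1_{m\le x}=Mm^{-1-it_1}\omega(\log m). \]
As a function of period $L_0$, $\omega$ has at most two jumps, and $\omega,\omega'\ll\Lambda$ elsewhere. Replacing it by its Fej\'er mean with frequencies up to $T_1/2$ changes the sum in \eqref{unif} by $O(MA^4T_1^{-1/2})$. So \eqref{coef} implies \eqref{unif}.

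The Proposition now gives $T(f,g)\ll Q\Lambda^{-9}$. We shall show that
\begin{equation}\label{lower}
\Re\,T(f^\sharp,g)\ge Q\Lambda^{-5}.
\end{equation}
Then $T(f_0,g)\ne0$, so $\theta\cdot adm-bn\in H/v$ for some $adm,bn\in R$ of size $N^{1+o(1)}$. This gives \eqref{goal}, where for irrational $\alpha$ we use $|\alpha-\theta|\le N^{-6/5}$. To prove \eqref{lower}, fix $a,d,b$ and let $T_0$ be their contribution to $T(f^\sharp,g)$. It suffices to show that $\Re\,T_0\ge1/(\Lambda^2AD)$.

\medskip
{\bf Case 1.} $\alpha$ is rational. For given $\by,\by'$ let $\mathcal E$ be the set of $n$ with
\[ \by'n\equiv n_0\pmod{Wu},\qquad ad\by\mid vb\by'n+h. \]
It is empty if $(\by,\by')>1$, and is otherwise one reduced class modulo $Wuad\by$. On $\mathcal E$ the number $m_1=(vb\by'n+h)/(uad\by)$ is an integer, and $\by m_1\equiv m_0\pmod W$ by \eqref{class}. For primitive $\chi,\psi$ and squarefree $l\le A^2$ put
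\[ \cJ(\by,\by')=\varphi(Wuad\by)\,\E_n\,1_{\mathcal E}(n)\bar\psi(n)\bar\chi(m_1)1_{l\mid m_1}, \]
the mean being over the reduced classes to any common period. The condition $l\mid m_1$ is impossible if $(l,W\by')>1$, and otherwise leaves one class modulo $Wuad\by l$. Hence $|\cJ|\le1/\varphi(l)$. Also $\cJ=0$ unless the conductor of $\psi$ divides $Wuad\by kl=N^{o(1)}$.

Insert \eqref{sharp} and expand in characters of $p_3p_4$. This gives
\begin{equation}\label{expand}
\varphi(Wuad)T_0=\frac1{L_0}\sum_{t,\chi,l,\psi}\lambda_{k,l}F(\chi,t)\,
\E_{\by,\by'}(uad\by)^{-it}F_{\by'}(\psi,t)\cJ(\by,\by'),
\end{equation}
where $\psi$ has conductor $N^{o(1)}$ and
\[ F_{\by'}(\psi,t)=\E_{p_3,p_4}\psi(p_3p_4)(vb\by'p_3p_4+h)^{it}. \]
We have $\sum_\psi|F_{\by'}(\psi,t)|\le\exp(O(L^c))$. To see this, regard $(1+h/(vb\by'p_3p_4))^{it}$ as a function of $\log p_3p_4$, smoothly cut off to an interval of bounded length. Its Fourier transform at $t'$ is $O(\min(1,A^{20}/t'^2))$, so Fourier inversion and (c) apply. Thus, with $|\cJ|\le1/\varphi(l)$, the trivial bound for \eqref{expand} is $\exp(O(L^c))$. Terms in which we gain a factor $\eta$ are therefore negligible.

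Fix $t,\chi,l,\psi$ and $\by'$. Call a prime \emph{special} if it divides $kl\by'$ or the conductor of $\psi$. There are at most $L$ of these. If $\by_2$ is the part of $\by$ free of special primes, the Chinese remainder theorem gives
\[ \cJ(\by,\by')=\chi(\by_2)\cJ(\by/\by_2,\by'). \]
Fix the positions and values of the special factors of $\by$, and average over the other factors. By \eqref{gap} and \eqref{eta} we gain $\eta$ in total, unless $\chi\in X$ and $|t|\le L^{-\varepsilon}$.

For these $t$ we may omit $h$ from $F_{\by'}$, with total error $O(N^{-1/2})$. Exchange the roles of $\by$ and $\by'$ in the definition of special primes. The substitution $n\mapsto\by_2'n$ gives $\cJ(\by,\by')=\psi(\by_2')\cJ(\by,\by'/\by_2')$. So we also gain $\eta$ if $\psi\notin X$ has conductor at most $\Lambda^{5000C_1}$. A larger conductor contributes only if its greatest common divisor with $\by$ exceeds $\Lambda$. For Theorem \ref{thin} this is impossible. For Theorem \ref{main} it has probability at most $JL/|\cY|\le\eta$.

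There remain $\chi,\psi\in X$. For these, $\chi(m_1)=\chi(p_1p_2)$ and $\psi(n)=\psi(p_3p_4)$ on $\mathcal E$, so the characters cancel. For coprime $\by,\by'$, the sum over $l$ then produces the mean of $\Phi_k(m_1)$ over the reduced classes in $\mathcal E$, which is
\[ \frac k{\varphi(k)}\sum_{\substack{l\le A^2/k\\(l,k)=1}}\mu^2(l)\prod_{p\mid l}w_p,\qquad
w_p=\begin{cases}1/(p-1)&\text{if }p\mid Wh\by',\\0&\text{if }p\mid ad\by,\\-1/(p-1)^2&\text{otherwise.}\end{cases} \]
As $k\le W$, Rankin's trick with exponent $1/2$ completes this sum with error $O(1/\Lambda)$. Since $W$ is even, the result is $\mathfrak S_k(1+O(L^{-8}))$, where $\mathfrak S_k\ge1/2$ does not depend on $\by,\by'$. The probability that $(\by,\by')>1$ is also $O(L^{-8})$. Hence
\[ \varphi(Wuad)T_0=\frac1{L_0}\sum_{\chi,\psi\in X}\mathfrak S_k
\sum_{\substack{t\in\Omega\\|t|\le L^{-\varepsilon}}}\Bigl(\E\Bigl(\frac{b\bn}{\theta ad\bm}\Bigr)^{it}+O(L^{-8})\Bigr)+O(\eta^{1/2}). \]
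The mean at $t=0$ is $1$. By \eqref{pos} the real part is at least $1/(3L_0)$, which is enough.

\medskip
{\bf Case 2.} $\alpha$ is irrational. By \eqref{gap}, \eqref{eta} and (c),
\[ f^\sharp(m)=\frac1{L_0}\sum_{t\in\Omega,\ |t|\le L^{-\varepsilon}}\E\Bigl(\frac m\bm\Bigr)^{it}+O(\eta^{1/2}). \]
Let $\mathcal E$ be the event that $uad\mid vb\bn+h$ for some $h\in H$. It says that $vb\bn/(uad)$ lies modulo $1$ in an arc of length $|H|/(uad)=N^{-o(1)}$. Approximate this arc from above and below by trigonometric polynomials of degree $N^{1/20}$. Estimate (b) applies to each nonzero frequency, so
\[ \E\,1_{\mathcal E}\bn^{it}=\frac{|H|}{uad}\,\E\,\bn^{it}+O(N^{-1/30}). \]
On $\mathcal E$ the corresponding $m$ is $b\bn/(\theta ad)+O(1)$. Now \eqref{pos} gives $\Re\,T_0\ge|H|/(2L_0uad)$, which is again enough. \qed

\section{Proof of the Proposition}

We write $U\lesssim U'$ for $U\ll\Lambda^{O(1)}U'$ with an absolute exponent.

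Label the elements of $\cQ$ by distinct vectors of a space over $\mathbb F_2$ with at most $2Q$ elements. Each affine function splits $\cQ$ into two parts $\cQ_1,\cQ_2$. There are at most $4Q$ such functions, and an ordered pair of distinct elements lies in $\cQ_1\times\cQ_2$ for a quarter of them.

Consider all sets $\cQ'$ obtained by intersecting some $\cQ_1$ with a residue class to a modulus $s\le A$. Let $\cT$ consist of those $|t|\le A^9Z$ for which $|\sum_{b\in\cQ'}b^{it}|>Q/A^4$ for some $\cQ'$. Apply the discrete mean value theorem to the $k$-th power of this sum, where $k=\lceil2L/\log Q\rceil$. It shows that each $\cQ'$ contributes $O(L(2kA^8)^k)=\exp(O(L^{0.91}))$ unit intervals. So $\cT$ has the stated size.

\medskip
{\bf Step 1: Cauchy's inequality.}
For a positive integer $\mu$ put $z(\mu)=\lfloor\theta\mu\rfloor$. This map is injective. Call $\mu$ \emph{admissible} if $u\mu-vz(\mu)\in H$. Let $F=1_\cD*f$ (Dirichlet convolution). Put $\Delta(z(\mu))=(1_\cA*F)(\mu)$ for admissible $\mu$, and $\Delta=0$ elsewhere. Then $\Delta$ is supported in $[Z/2,4\Lambda^2Z]$, and the moments of the divisor function give
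\[ \sum|F|^2\lesssim Z/A,\qquad \sum|\Delta|^2\lesssim Z. \]

We may assume $|g|\le1$. Apply Cauchy's inequality in $n$ to
\[ T=T(f,g)=\sum_ng(n)\sum_{b\in\cQ}\Delta(bn), \]
and separate the diagonal. For one of our splittings we get
\[ |T|^2\lesssim\frac{Z^2}Q+\frac ZQ\Bigl|\sum_{q\in\cQ_2}\sum_z\overline{\Delta(z)}\Psi(qz)\Bigr|,\qquad
\Psi(z)=\sum_{b\in\cQ_1,\ b\mid z}\Delta(z/b). \]
Note that $\|\Psi\|_2^2\lesssim QZ$ and $\max|\Psi|\le Q^{o(1)}$. Let $\Psi$ vanish off the positive integers, and put
\[ Y_q(x)=\sum_{a\in\cA}\sum_{h\in H}\Psi\Bigl(\frac{uax-qh}v\Bigr). \]
As $(q,v)=1$, the sum over $z$ above equals $\sum_x\overline{F(x)}Y_q(qx)$. A second use of Cauchy's inequality gives
\[ |T|^4\lesssim\frac{Z^4}{Q^2}+\frac{Z^3}{AQ}\,\Sigma,\qquad \Sigma=\sum_{q\in\cQ_2}\sum_{q\mid x}|Y_q(x)|^2. \]
It remains to prove $\Sigma\lesssim A^{1/2}QZ$. Write $1_{q\mid x}=1/q+\epsilon_q(x)$, and accordingly $\Sigma=\Sigma_0+\Sigma_1$.

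\medskip
{\bf Step 2: $\Sigma_1\ll QZ$.}
Put $V=A^{20}$ and $f_1=1_\cA*f$, so that $|f_1|\le A^3$. Expand the square and fix $a,a'\in\cA$. Their contribution is the sum of $\epsilon_q(x)f_1(m)\overline{f_1(m')}$ over the tuples $(q,x,b,d,m,b',d',m')$ in which $q\in\cQ_2$, $b,b'\in\cQ_1$, $d,d'\in\cD$, $1\le m,m'\le2A\Lambda M$, the numbers $\mu=dm$ and $\mu'=d'm'$ are admissible, and
\begin{equation}\label{edge}
vbz(\mu)=uax-qh,\qquad vb'z(\mu')=ua'x-qh'
\end{equation}
for some $h,h'\in H$. We show that this contribution is $O(A^7QZV^{-1/2})$, which suffices.

Reading \eqref{edge} modulo $u$ and modulo $v$, we see that for given $q$ any one of $x$, $bz(\mu)$, $b'z(\mu')$ determines the other two. Moreover
\begin{equation}\label{facts}
q\mid x\iff q\mid z(\mu)\iff q\mid z(\mu'),\qquad |a'b\mu-ab'\mu'|\le8AQ.
\end{equation}
In particular, for given $b,\mu$ we have $\sum_q|\epsilon_q(x)|\le L$, and each $q$ allows at most $L$ pairs $b',\mu'$.

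\emph{Exceptional tuples.} Let $\Pi=\prod_{p\in P_0}p=N^{o(1)}$, and let $\omega_0(\mu)$ count the primes of $P_0$ dividing $\mu$. Call an admissible $\mu\le4\Lambda Z$ \emph{bad} if
\[ 2^{\omega_0(\mu)}>V\qquad\text{or}\qquad \gcd(\Pi,\mu,z(\mu))>V. \]
The mean of $16^{\omega_0}$ is bounded, so the first condition holds for $O(\Lambda Z/V)$ numbers. The second never holds in case (i), as the gcd divides $h$. In case (ii), if $l\mid\Pi$ divides $\mu$ and $z(\mu)$, then $\{\theta\mu/l\}<1/l$. By periodicity modulo $v$ this happens for $O(\Lambda Z/l^2)$ numbers $\mu$. So there are $O(\Lambda Z/V)$ bad numbers in all.

Give the quadruples $(q,x,b,b')$ the weights $|\epsilon_q(x)|$. Each value of $\mu$ or $\mu'$ has total weight at most $QL^2$, and there are at most $2^{\omega_0(\mu)+\omega_0(\mu')}$ choices of $d,d'$. By H\"older's inequality, the tuples with $\mu$ or $\mu'$ bad contribute $O(A^6QL^2\Lambda ZV^{-1/2})$. We discard them.

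\emph{A graph.} Put $K=\lfloor L^{1/10}\rfloor$ and $\Gamma=\binom{K+j}j$. Then $\Gamma\ge L^{j/20}\ge V^{10}$, while $\Gamma,D\le L^j=Q^{o(1)}$. We form a bipartite multigraph. Each side consists of the triples $(b,s,m)$, where $b\in\cQ_1$, $s$ is a product of $K+j$ distinct primes of $P_0$, and $1\le m\le2A\Lambda M$. As $\binom rj\le y_0^j\le2D$, each side has at most
\[ n_*=4\Lambda QZ\binom rK\Big/\Gamma \]
vertices.

For each remaining tuple and each product $w$ of $K$ distinct primes of $P_0$ coprime to $dd'$, join $(b,wd,m)$ to $(b',wd',m')$ by an edge of weight $\kappa\epsilon_q(x)$. Here
\[ \kappa=\binom rK\Big/\binom{r-\omega_0(dd')}K\in[1,2]. \]
Let $\mathbf A$ be the matrix of weights, with rows and columns indexed by the two sides. Our sum, multiplied by $\binom rK$, is the bilinear form of $\mathbf A$ at the vectors $f_1(m)$ and $\overline{f_1(m')}$.

At any vertex the sums of absolute weights satisfy
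\begin{equation}\label{deg}
\sum_{\text{all edges}}|\kappa\epsilon_q(x)|\le\Gamma V^2,\qquad
\sum_{\text{edges with a given }q}|\kappa\epsilon_q(x)|\le V^3.
\end{equation}
Indeed, there are at most $\Gamma$ choices of $d\mid s$, and once $d,q$ are chosen there are at most $LV$ choices of $b',d'$. This gives the first bound.

For the second, the $d$ with $q\nmid z(dm)$ have total $|\epsilon_q(x)|$ at most $\Gamma/Q\le1$. If $q$ divides both $z(d_1m)$ and $z(d_2m)$, then it divides $d_2z(d_1m)-d_1z(d_2m)$, whose absolute value is below $2D<q$. So $z(dm)/d$ is the same fraction for all $d$ with $q\mid z(dm)$. Such a $d$ equals the reduced denominator of this fraction times $\gcd(d,z(dm))\le V$. Hence there are at most $V$ of them, and \eqref{deg} follows.

Define the \emph{position} of a vertex $(b,s,m)$ to be $a'bsm$ on the first side and $absm$ on the second. By \eqref{facts}, the positions of adjacent vertices differ by at most $U=\exp(L^{1/9})$. An interval of length $U$ contains the positions of at most $U^3$ vertices.

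\emph{The trace.} With $k=\lfloor L^{1/5}\rfloor$ we claim that
\begin{equation}\label{trace}
\operatorname{tr}(\mathbf A\mathbf A^{\mathsf T})^k\le2n_*(\Gamma V^6)^k.
\end{equation}
The trace is a sum over closed walks of length $2k$. If no prime $q$ occurs exactly once in a walk, then at most $k$ of its steps introduce a new $q$. By \eqref{deg}, these walks contribute at most $n_*4^k(\Gamma V^2)^k(kV^3)^k$.

For any other walk, let $\mathfrak m$ be $vaa'\Pi^2$ times the product of the labels $b$ of its vertices. Add $\mathfrak m$ to every position, keeping all labels $b,s,w,q$. On each edge this adds $\mathfrak m/(a'bw)$ to $\mu$ and $\mathfrak m/(ab'w)$ to $\mu'$. Both are multiples of $v\Pi$, so admissibility and badness are unaffected. The equations \eqref{edge} persist with $x$ increased by $\mathfrak m/(aa'w)$, an integer coprime to every element of $\cQ_2$.

Thus the walks fall into classes of translates, each class indexed by an interval of integers. Along a class, the weight is periodic modulo the product of the distinct primes $q$ of the walk. Its mean is zero by the Chinese remainder theorem, since one $q$ occurs only once. So a class contributes at most $(4Q)^{2k}=N^{o(1)}$. A class is determined by its labels, the differences of its positions, and its first position modulo $\mathfrak m$. Hence there are at most $vN^{o(1)}$ classes, and they contribute at most $N^{0.7}\le n_*$ in all. This proves \eqref{trace}.

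Cut the positions into intervals of length $U$. This divides $\mathbf A$ into blocks $\mathbf A_{i,i'}$, which vanish unless $|i-i'|\le1$. For fixed $i'-i$, the matrix that keeps only these blocks is an average of matrices obtained from $\mathbf A$ by changing the signs of rows and columns. By the triangle inequality for the Schatten norm, $\sum_i\|\mathbf A_{i,i'}\|^{2k}$ is at most the trace in \eqref{trace}.

Let $n_i\le U^3$ be the geometric mean of the two dimensions of $\mathbf A_{i,i'}$, so that $\sum n_i\le n_*$. H\"older's inequality gives
\[ \sum_i n_i\|\mathbf A_{i,i'}\|\le n_*^{1-1/(2k)}\bigl(2U^3n_*(\Gamma V^6)^k\bigr)^{1/(2k)}\ll n_*\Gamma^{1/2}V^3. \]
So the remaining tuples contribute $O(A^6\Lambda QZV^3\Gamma^{-1/2})=O(A^7QZV^{-2})$, as required.

\medskip
{\bf Step 3: a change of variables in $\Sigma_0$.}
Given $q$, write $ux=vn+qw$ with $0\le w<v$. This matches the integers $x$ with the pairs $(n,w)$ for which $u\mid vn+qw$. Put $t_a=\lfloor aw/v\rfloor$ and $\cA_w=\{a\in\cA:aw-vt_a\in H\}$. Then $Y_q(x)=\sum_{a\in\cA_w}\Psi(an+qt_a)$. We compare $\Sigma_0$ with
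\[ \Sigma_2=\frac1v\sum_{0\le w<v}\ \sum_{q\in\cQ_2}\frac1q\sum_{n\in\Z}\Bigl|\sum_{a\in\cA_w}\Psi(an+qt_a)\Bigr|^2. \]
In case (i), $\Sigma_0\le v\Sigma_2\lesssim\Sigma_2$. In case (ii) we claim that $\Sigma_0=(v/u)\Sigma_2+O(QZ)$.

Expand the squares and fix $a,a'$ and the values $t=t_a$, $t'=t_{a'}$. There are $O(A^4)$ choices, and each confines $w$ to an interval. Its contribution to $\Sigma_0-(v/u)\Sigma_2$ is
\[ \frac1Q\sum_{q,n}\phi(q,n)\Psi(an+qt)\overline{\Psi(a'n+qt')},\qquad
\phi(q,n)=\frac Qq1_{\cQ_2}(q)\,\psi\Bigl(-\frac{v\bar qn}u\Bigr). \]
Here $q\bar q\equiv1\pmod u$, and $\psi$ is the indicator of an arc of $\R/\Z$ minus its length.

Replace $(q,n)$ by $(q+ka+k'a',\,n-kt-k't')$ and average over $1\le k,k'\le Q$. One factor $\Psi$ is now independent of $k$ and the other of $k'$. The base point ranges over $|q|\ll AQ$, $|n|\ll AQZ$, and we take the length of the range of $n$ to be a multiple of $u$. Two applications of Cauchy's inequality bound the contribution by $Q^{1+o(1)}Z\,\Xi^{1/4}$. Here $\Xi$ is the mean of the product of $\phi$ over the four points given by $k\in\{k_1,k_2\}$, $k'\in\{k_1',k_2'\}$.

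Apart from a proportion $O(1/Q)$ of the choices, the first coordinates $q_1,\dots,q_4$ of these points are distinct, and we may suppose that they lie in $\cQ_2$. After the substitution $-vn\equiv q_1q_2q_3q_4n'\pmod u$, the mean over $n$ of the four factors $\psi$ becomes
\[ \int_0^1\prod_{i=1}^4\psi_i\Bigl(\frac{q_1q_2q_3q_4}{q_i}\,\xi\Bigr)d\xi+O(Q^3/u), \]
where the $\psi_i$ are translates of $\psi$. The last three factors have period $1/q_1$, and the mean of the first over shifts by multiples of $1/q_1$ is $O(1/Q)$. So $\Xi\ll1/Q$, and the claim follows.

\medskip
{\bf Step 4: reduction to major arcs.}
It remains to show $\Sigma_2\lesssim A^{1/2}QZ$. Replace $1/q$ by $1/Q$ and let $q$ run over all integers in $(Q,2Q]$. If $t_a\ne0$, then $t_a$ is coprime to $a$, and
\[ \sum_{q,n}|\Psi(an+qt_a)|^2\ll(Q/A)\|\Psi\|_2^2. \]
The $a$ with $t_a=0$ give $O(QL\|\Psi\|_2^2)$ together. So by Cauchy's inequality the values $0<w<v/A$ contribute $\lesssim QZ$, while $\cA_0$ is empty. For the other $w$ every $t_a$ is nonzero, and the terms $a=a'$ contribute $\lesssim QZ$.

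For $a\ne a'$ put $l=a't_a-at_{a'}$, so that $|l|\le2A$. Each value of $l$ arises from $O(Av)$ triples $(w,a,a')$. In case (i) this holds because $l=(a-a')h/v$. In case (ii) the numbers $a,a',l$ determine $t_a$, which leaves $O(v/A)$ values of $w$.

Let $K_1=\lfloor Q/A^2\rfloor$ and $\Psi_l(z)=\E_{1\le k\le K_1}\Psi(z+kl)$. Averaging over the shifts $(q,n)\mapsto(q+ka',\,n-kt_{a'})$ gives
\[ \sum_{q,n}\Psi(an+qt_a)\overline{\Psi(a'n+qt_{a'})}\ll\frac QA\|\Psi\|_2\|\Psi_l\|_2+\frac Q{A^2}\|\Psi\|_2^2, \]
the last term coming from the ends of the range of $q$. Hence
\[ \Sigma_2\lesssim QZ+\|\Psi\|_2\sum_{|l|\le2A}\|\Psi_l\|_2, \]
and it suffices to prove $\sum_l\|\Psi_l\|_2^2\lesssim QZ$.

With $\widehat\Psi(\beta)=\sum\Psi(z)e(\beta z)$, this last sum is at most
\[ \int_0^1|\widehat\Psi(\beta)|^2\sum_{|l|\le2A}\min\Bigl(1,\frac1{K_1\|l\beta\|}\Bigr)d\beta. \]
Each $\beta$ is within $1/(sK_1)$ of a reduced fraction with denominator $s\le K_1$. The inner sum is then $O((1+A/s)L)$, which is $O(L)$ if $s>A$. Let $\mathfrak M$ be the set of points within $1/K_1$ of a fraction with denominator at most $A$. We are left to show that
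\begin{equation}\label{major}
\int_{\mathfrak M}|\widehat\Psi|^2\lesssim QZ/A.
\end{equation}

\medskip
{\bf Step 5: the major arcs.}
For each of the at most $A^2$ fractions, split $\cQ_1$ into classes modulo its denominator. This reduces \eqref{major} to the bound
\[ \int_{|\beta|\le1/K_1}|\widehat\psi(\beta)|^2d\beta\lesssim\frac{QZ}{A^5},\qquad
\psi(z)=\sum_{bn=z,\ b\in\cQ'}\Delta(n)e(\rho n), \]
where $\rho\in[0,1)$ has denominator at most $A$.

By duality, the square root of this integral is the supremum of $|\sum\psi(z)\phi(z)|$ over $\phi\in L^2(\R)$ of norm $1$ with spectrum in $[-1/K_1,1/K_1]$. Such a $\phi$ has $\|\phi'\|_2\ll A^2/Q$. Put $T_2=A^2Z$, and cut off $\phi(e^x)$ smoothly around the range $QZ/2\le e^x\le8\Lambda^2QZ$. The resulting function has squared norm $\lesssim1/(QZ)$, and its derivative has squared norm $\lesssim T_2^2/(QZ)$. By Fourier inversion and Cauchy's inequality it is enough to prove
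\begin{equation}\label{dir}
\int_\R\Bigl|\sum_{b\in\cQ'}b^{it}\Bigr|^2|\Delta^*(t)|^2\frac{dt}{1+t^2/T_2^2}\lesssim\frac{Q^2Z^2}{A^5},
\end{equation}
where $\Delta^*(t)=\sum\Delta(n)e(\rho n)n^{it}$.

By the mean value theorem, the integral of $|\Delta^*|^2$ over any interval of length $T_2$ is $\lesssim A^2Z^2$. This disposes of the range $|t|>A^9Z$, and of all other $t\notin\cT$.

Let $t\in\cT$. Let $\mathcal I$ be the interval with endpoints $(\min H-\frac12)/v$ and $(\max H+\frac12)/v$. For $\mu=adm$ we have, up to $O(N^{-1/2})$,
\[ 1_{\mu\text{ admissible}}\,e(\rho z(\mu))z(\mu)^{it}=e(\rho\theta\mu)(\theta\mu)^{it}\,\omega_\gamma(\{\theta\mu\}), \]
where $\omega_\gamma(\xi)=1_{\mathcal I}(\xi)e(-\rho\xi)e^{-i\gamma\xi}$ and $\gamma=t/(\theta\mu)$, so that $|\gamma|\le A^9$.

Replace $\omega_\gamma$ by its Fej\'er mean of order $T_3=\lfloor\exp(L^{0.97})\rfloor$. The error is $O(A^9T_3^{-1/2})$, except when $\{\theta\mu\}$ is within $T_3^{-1/2}$ of an endpoint of $\mathcal I$ modulo $1$, where it is $O(1)$. The exception never occurs in case (i). In case (ii) it occurs for a proportion $O(T_3^{-1/2})$ of the $m\le\Lambda M$, since $\theta ad$ has denominator between $N^{1/2}$ and $N^{3/5}$.

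The Fourier coefficients of $\omega_\gamma$ are bounded, and have total variation $O(A^9)$ as functions of $m$. The frequencies $\theta ad(\rho+l)$ with $|l|\le T_3$ lie in $\fB$. So partial summation and \eqref{unif} give
\[ \Delta^*(t)\ll ZA^{O(1)}\bigl(T_3\exp(-L^{0.98})+T_3^{-1/2}\bigr)\ll Z\exp(-L^{0.96}). \]
As $\cT$ has measure at most $\exp(L^{0.95})$, this proves \eqref{dir} and the Proposition. \qed

\section{Proof of Theorem \ref{example}}

Choose $\lambda\in[\eta/2,\eta]$ with $1/\lambda$ an integer. The ring $\Z[\sqrt2]$ is principal and has the unit $1+\sqrt2$. So each prime ideal $\mathfrak p$ has a generator $f(\mathfrak p)>0$ with
\[ \mathrm N\mathfrak p\le f(\mathfrak p)^\lambda<(1+\sqrt2)^\lambda\,\mathrm N\mathfrak p. \]
Let $G$ consist of the numbers $f(\mathfrak p)^\lambda$. A rational generator of $\mathfrak p$ is smaller than $\mathrm N\mathfrak p$, so $f(\mathfrak p)$ is irrational, and hence so is $f(\mathfrak p)^\lambda$. Since $(1+\sqrt2)^{-\lambda}>1-\eta$, the prime ideal theorem gives the bound for $G(x)$.

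Extend $f$ multiplicatively. The Beurling integers are the numbers $f(\mathfrak a)^\lambda$, and different ideals give different values. The conjugate of $x=f(\mathfrak a)$ satisfies $|x'|=\mathrm N\mathfrak a/x\le x^{\lambda-1}$. So for two values $1\le x<y$ of $f$ we have
\[ 1\le(y-x)|y'-x'|\le2(y-x)x^{\lambda-1}. \]
Thus $y/x\ge1+x^{-\lambda}/2$, and
\[ y^\lambda-x^\lambda\ge\lambda x^\lambda\log(1+x^{-\lambda}/2)\ge\lambda/3\ge\eta/6. \]
This proves the theorem. \qed

\end{document}
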